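# Typical continuous measure-preserving maps are typical automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok and Troubetzkoy proved that the typical continuous Lebesgue measure-preserving interval map is weakly mixing and not mixing. It was later shown to have zero entropy. We prove that an arbitrary measure-theoretic property is typical for these maps if and only if it is typical for automorphisms of a probability space. We also show that every aperiodic measure-preserving transformation, invertible or not, has a uniformly dense set of continuous models on the interval, and we determine exactly which transformations have a model. The transfer and density theorems also hold on all compact connected manifolds and all one-dimensional Peano continua.

## 1. Introduction

An *endomorphism* is a measure-preserving map of a standard nonatomic probability space, considered modulo null sets. It is an *automorphism* if it is invertible almost everywhere. Endomorphisms $T$ and $S$ are *isomorphic* if $\phi T=S\phi$ a.e. for some isomorphism $\phi$ of the underlying measure spaces. We call $T$ *aperiodic* if its periodic points form a null set. We say that $T$ has *infinite order* if no power $T^n$, $n\ge1$, is a.e. the identity.

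Throughout, $X$ is a Peano continuum (a compact, connected, locally connected metric space) with more than one point, and $\mu$ is a nonatomic Borel probability measure on $X$ with full support. We use two Polish spaces:

- $C_\mu(X)$, the continuous $\mu$-preserving self-maps of $X$, with the uniform topology;
- $\mathrm{Aut}$, the group of automorphisms of $(X,\mu)$, with the weak topology.

For $X=[0,1]$ with Lebesgue measure $\lambda$, we write $C(\lambda)$ for $C_\mu(X)$. A property is *typical* if it holds on a comeager set. A map $f$ is *leo* if every nonempty open set $U$ satisfies $f^n(U)=X$ for some $n$.

### Previous results

Bobok and Troubetzkoy [BT] proved that the typical map in $C(\lambda)$ is leo, weakly mixing and not mixing. They also proved that mixing maps are dense, as are the maps of any prescribed entropy $c\in(0,\infty]$. See [BCOT1] for a survey, including results on the circle.

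To my knowledge, the strongest later result on typical ergodic properties is due to Bobok, Činč, Oprocha and Troubetzkoy [BCOT2]: the typical map in $C(\lambda)$ has zero entropy, and is therefore invertible a.e. They leave open whether every a.e. invertible map in $C(\lambda)$ has zero entropy.

Eisner [E] proved that the typical *measurable* endomorphism is invertible. Akin and Weiss [AW] proved analogous results, including one for continuous maps of Cantor spaces preserving a good measure. Neither concerns the uniform topology on a connected space.

For measure-preserving *homeomorphisms* of manifolds of dimension at least two, Alpern proved that typical properties of automorphisms remain typical [A, AP]. Chandgotia and Meyerovitch [CM, Theorem 1.4] realized every aperiodic automorphism as a Lebesgue measure-preserving homeomorphism of $\mathbb T^2$. The universality theorems of [QS, Bu, CM] concern invertible systems. Applied to an interval map, they control its natural extension. This determines the map up to isomorphism when the entropy is zero, but not in general.

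### New results

The first two theorems use the following condition.

**(P)** The identity of $X$ is a uniform limit of compositions of continuous maps $X\to K\to X$, where the spaces $K$ are finite polyhedra.

The interval, the circle and finite graphs satisfy (P) trivially. Compact absolute neighbourhood retracts satisfy it [H], and hence so do compact manifolds with or without boundary. One-dimensional Peano continua satisfy it too: map $X$ to a graph which is the nerve of a fine open cover, and map the edges back to small paths.

**Theorem A (transfer).** *Assume (P). Let $\mathcal P$ be any class of endomorphisms that is closed under isomorphism. Then $\mathcal P\cap C_\mu(X)$ is comeager in $C_\mu(X)$ if and only if $\mathcal P\cap\mathrm{Aut}$ is comeager in $\mathrm{Aut}$.*

**Theorem B (density).** *Assume (P), and let $T$ be an endomorphism. The maps isomorphic to $T$ are dense in $C_\mu(X)$ if and only if $T$ is aperiodic. In that case the leo maps isomorphic to $T$ are already dense.*

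**Theorem C (realization).** *For every $(X,\mu)$, an endomorphism is isomorphic to a leo map in $C_\mu(X)$ if and only if it has infinite order. An endomorphism is isomorphic to some map in $C(\lambda)$ if and only if it has infinite order or is isomorphic to $x\mapsto x$ or $x\mapsto1-x$.*

Together with the classical theorems of Halmos and Rokhlin on $\mathrm{Aut}$, Theorem A contains the typicality of weak mixing, non-mixing and zero entropy. Theorem B strengthens the density of mixing maps and of maps with prescribed entropy. The proofs do not use the results of [BT] or [BCOT2].

**Corollary D.** *Assume (P). For example, let $C_\mu(X)=C(\lambda)$.*

1. *The typical map in $C_\mu(X)$ is a weakly mixing, rigid automorphism with simple singular spectrum. It is not isomorphic to its a.e. inverse. It has measurable roots of all orders and embeds in a measurable measure-preserving flow.*
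2. *Every isomorphism class is meager in $C_\mu(X)$.*
3. *For every $c\in(0,\infty]$, the a.e. invertible maps of entropy $c$ are dense in $C_\mu(X)$. This answers the question of [BCOT2] in the negative.*
4. *Isomorphism is not a Borel relation on the ergodic, a.e. invertible maps in $C_\mu(X)$.*

**Method.** We build a model of $T$ as a uniform limit of continuous maps that are locally constant almost everywhere. These maps do not preserve $\mu$, but they reproduce the transition probabilities of $T$ exactly on finer and finer partitions.

Several ingredients adapt known ideas. Lemma 1 is a version of Bing's partitioning theorem [Bi] with null boundaries. Lemma 7 is a one-sided relative of Alpern's coding theorem for automorphisms (see [AP]). Choosing codings by a Baire argument goes back to Burton and Rothstein (see [QS]). The deduction of a transfer theorem from a density theorem follows Alpern's scheme.

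## 2. Partitions of $X$

By the Bing–Moise theorem [Bi, M], $X$ has a compatible geodesic metric $d$. We fix one, and also write $d$ for the uniform distance between maps.

For a connected open set $W\subset X$, let $d_W(x,y)$ be the infimum of the lengths of paths in $W$ from $x$ to $y$. This is a finite metric on $W$ that locally agrees with $d$. A *cell* is a nonempty connected open set $W$ that is totally bounded for $d_W$. In particular, $X$ is a cell.

In $[0,1]$ the cells are the relatively open intervals, and the next lemma is obvious.

**Lemma 1.** *Let $W$ be a cell, let $\nu$ be a finite Borel measure on $X$ with full support, and let $\varepsilon>0$. There are finitely many disjoint cells in $W$, each of diameter at most $\varepsilon$, that cover $\nu$-almost all of $W$.*

*Proof.* Put $\rho=d_W$ and $\delta_i=2^{-i}\varepsilon/8$. Choose distinct points $x_1,\dots,x_k\in W$, with $k\ge2$, whose open $\rho$-balls of radius $\delta_0$ cover $W$. Starting from $H_0^j=\{x_j\}$, we construct sets $H_i^j\subset W$, open for $i\ge1$, with the following properties.

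- (a) The sets $H_i^1,\dots,H_i^k$ are at positive mutual $\rho$-distance. Every point of $W$ is at $\rho$-distance less than $\delta_i$ from their union.
- (b) $H_{i+1}^j$ contains a uniform $\rho$-neighbourhood of $H_i^j$.
- (c) Every point of $H_{i+1}^j$ is joined to $H_i^j$ by a path in $H_{i+1}^j$ of length less than $2\delta_i$.
- (d) $\nu(W\setminus\bigcup_jH_{i+1}^j)<\delta_i$.

Suppose (a) holds for $i$, and let $\Delta>0$ be the least mutual distance. Put $\tau=\min(\delta_i,\Delta/4)$ and
$$u_j(x)=\rho(x,H_i^j)+t_j .$$
Here the numbers $t_j\in(0,\tau)$ are chosen so that $\nu\{u_j=u_l\}=0$ for $j\ne l$. This excludes only countably many values of each difference $t_j-t_l$. For $0<\eta<\tau$ define
$$H_{i+1}^j=\{x\in W:\ u_j(x)+\eta<u_l(x)\text{ for all }l\ne j\}.$$

The functions $u_l-u_j$ are $2$-Lipschitz for $\rho$, so these sets are at mutual distance at least $\eta$. As $\eta\downarrow0$, they exhaust $W$ up to a $\nu$-null set. For small $\eta$ they therefore satisfy (d), and their union meets every member of a fixed finite cover of $W$ by open $\rho$-balls of radius $\delta_{i+1}/2$. This gives (a) for $i+1$.

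If $\rho(x,H_i^j)<\Delta/4$, then $u_j(x)+\eta<3\Delta/4<u_l(x)$ for $l\ne j$. This gives (b).

For (c), let $x\in H_{i+1}^j$. By (a) we have $\rho(x,H_i^j)\le\min_lu_l(x)<2\delta_i$. Put
$$s=\min_{l\ne j}\bigl(u_l(x)-u_j(x)-\eta\bigr)>0 .$$
Join $x$ to $H_i^j$ by a path in $W$ of length less than both $2\delta_i$ and $\rho(x,H_i^j)+s$. If $y$ lies on this path at arc length $b$ from $x$, then
$$u_j(y)<u_j(x)+s-b,\qquad u_l(y)\ge u_l(x)-b .$$
Hence $y\in H_{i+1}^j$, which proves (c).

The sets $W_j=\bigcup_iH_i^j$ are open and disjoint, and they cover $\nu$-almost all of $W$. By (c), every point of $W_j$ is joined to $H_i^j$ by a path in $W_j$ of length less than $4\delta_i$. Taking $i=0$ shows that $W_j$ is connected and has diameter at most $\varepsilon$.

By (b), the metrics $d_{W_j}$ and $\rho$ agree on all sufficiently $\rho$-close pairs of points of $H_i^j$. So $H_i^j$ is totally bounded for $d_{W_j}$. Since $\delta_i\to0$, so is $W_j$. ∎

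Let $D\subset X$ be countable and dense. A *$D$-path* is a path $\gamma:[0,1]\to X$ that sends every rational time into $D$. Call $D$ *rich* if any two of its points are joined by a geodesic that is a $D$-path.

Every countable set lies in a rich set. To see this, first add a countable dense set. Then repeatedly add the rational-time points of one geodesic for each pair of points, and take the union.

If $D$ is rich and $W$ is open and connected, then any two points of $D\cap W$ are joined by a $D$-path in $W$. Such a path is obtained by concatenating finitely many short geodesics.

Given a rich set $D$, a *grid* is a finite family $\mathcal Q$ of disjoint cells whose union contains $D$ and has full $\mu$-measure. Its *mesh* $|\mathcal Q|$ is the largest diameter of its cells.

Apply Lemma 1 with $\nu$ equal to $\mu$ plus a finite measure having an atom at each point of $D$. This shows that **every grid has refinements of arbitrarily small mesh**. Since $\mu$ is nonatomic and $X$ is compact, the measures of the cells tend to zero uniformly with the mesh.

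## 3. Staircase maps

Given a rich set $D$, a *staircase* is a continuous map $g:X\to X$ such that $\mu$-almost every point has a neighbourhood on which $g$ is constant with value in $D$.

**Lemma 2 (redistribution).** *Let $g$ be a staircase, $U$ a nonempty open set, and $W\supset g(U)$ a connected open set. Let $B_1,\dots,B_k$ be disjoint nonempty open subsets of $W$ that cover $D\cap W$. Let $p_1,\dots,p_k>0$ have sum $\mu(U)$. Then there is a staircase $g'$, equal to $g$ outside $U$, such that*
$$g'(U)\subset W,\qquad \mu(U\cap g'^{-1}B_i)=p_i\quad(1\le i\le k).$$

*Proof.* The disjoint open sets $O_q=U\cap\operatorname{int}g^{-1}(q)$, for $q\in D\cap W$, cover almost all of $U$. Select finitely many nonempty ones whose union $O$ satisfies $\mu(U\setminus O)<\min_ip_i$. The numbers
$$p_i'=p_i-\mu\bigl((U\setminus O)\cap g^{-1}B_i\bigr)$$
are positive and have sum $\mu(O)$. It suffices to modify $g$ on each selected $O_q$ so that a proportion $p_i'/\mu(O)$ of $O_q$ is sent into $B_i$.

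We first find a continuous $v:X\to[0,1]$ that vanishes outside $O_q$ and is uniformly distributed with respect to the normalized restriction of $\mu$ to $O_q$. Take continuous functions $v_n:X\to[0,1]$ that vanish outside $O_q$ and separate the points of $O_q$. Put $w=\sum_n2^{-n}t_nv_n$, with the $t_n$ independent and uniform in $[0,1]$. For distinct $x,y\in O_q$, the event $w(x)=w(y)$ has probability zero. By Fubini's theorem, for some choice of the $t_n$ the distribution of $w$ on $O_q$ is nonatomic. Composing $w$ with its distribution function gives $v$.

Next take a $D$-path $\gamma$ in $W$ that starts at $q$ and visits every $B_i$ at a rational time. Choose a probability measure $\theta$ on $\mathbb Q\cap[0,1]$, positive at every point, with
$$\theta(\gamma^{-1}B_i)=p_i'/\mu(O).$$
Its quantile function $\chi(s)=\min\{t\in[0,1]:\theta([0,t])\ge s\}$ is continuous, because $\theta$ charges every interval. It sends $\lambda$ to $\theta$. It is locally constant with rational value at $\lambda$-almost every point, and it vanishes on $[0,\theta\{0\}]$.

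Define $g'=\gamma\circ\chi\circ v$ on $O_q$. This changes $g$ only within the compact subset $\{v\ge\theta\{0\}\}$ of $O_q$. The resulting map is therefore a staircase, and it has the required proportions. ∎

The next lemma is the only place where (P) enters.

**Lemma 3.** *Assume (P). For every continuous $f:X\to X$ and every $\varepsilon>0$, there are a rich set $D$ and a staircase $h$ with $d(f,h)<\varepsilon$.*

*Proof.* Choose a finite polyhedron $K$ and continuous maps $\alpha:X\to K$ and $\beta:K\to X$ with $d(f,f\beta\alpha)<\varepsilon/2$. Realize $K$ as a subcomplex of a standard simplex, and let $\alpha_1,\dots,\alpha_k$ be the barycentric coordinates of $\alpha$.

Fix $\delta>0$. Using rescaled copies of the Cantor function, take a continuous nondecreasing $c_0:\mathbb R\to\mathbb R$ that is within $\delta$ of the identity and is locally constant outside a closed Lebesgue-null set $Z$. By Fubini's theorem, there is $b\in\mathbb R$ with $\mu\{\alpha_i+b\in Z\}=0$ for all $i$. Put $c(t)=c_0(t+b)-c_0(b)$ and
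$$s(t_1,\dots,t_k)=\frac{(c(t_1),\dots,c(t_k))}{c(t_1)+\dots+c(t_k)} .$$
For small $\delta$ this is defined on $K$. It maps $K$ into $K$ because $c(0)=0$, and it tends uniformly to the identity as $\delta\to0$.

For small $\delta$, the map $h=f\beta s\alpha$ is thus within $\varepsilon$ of $f$, and it is locally constant at $\mu$-almost every point. By separability, it takes only countably many values at such points. Let $D$ be a rich set containing these values. ∎

## 4. Constructing continuous models

Fix a rich set $D$. Let $T$ be an endomorphism of $(\Omega,m)$, which we take to be $([0,1],\lambda)$. Put
$$\Omega_N=\{\omega:\ \omega,T\omega,\dots,T^N\omega\text{ are distinct}\}.$$
Call a measurable set *large* if it meets every $\Omega_N$ in positive measure.

If $T$ is aperiodic, every set of positive measure is large. If $T$ has infinite order, then $\Omega$ is large. Indeed, $m(\Omega_N)=0$ would give $T^{N!}T^N=T^N$ a.e., and hence $T^{N!}=\mathrm{id}$ a.e., because $T^N$ preserves $m$.

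For a measurable map $a$ from $\Omega$ to a finite set, write
$$[A_0\dots A_k]_a=\{\omega:\ a(T^j\omega)=A_j\text{ for }0\le j\le k\}.$$

**Definition.** Let $\mathcal Q$ be a grid, $a:\Omega\to\mathcal Q$ a measurable map, and $g$ a staircase. Define a directed graph on $\mathcal Q$ by writing $A\to B$ when $m([AB]_a)>0$. The triple $(\mathcal Q,a,g)$ is a *stage* if:

- **(S1)** $m([AB]_a)=\mu(A\cap g^{-1}B)$ for all $A,B\in\mathcal Q$;
- **(S2)** $[A_0\dots A_k]_a$ is large for every path $A_0\to\dots\to A_k$.

Since $g(x)\in D$ for a.e. $x$, summing (S1) over $B$ gives $m\{a=A\}=\mu(A)$.

**Lemma 4 (refinement).** *Let $(\mathcal Q,a,g)$ be a stage, let $F\subset\Omega$ be measurable, and let $\eta>0$. There is a stage $(\mathcal Q',a',g')$ with the following properties.*

1. *$\mathcal Q'$ refines $\mathcal Q$ and $|\mathcal Q'|\le\eta$. Moreover $\pi\circ a'=a$, where $\pi A'$ is the cell of $\mathcal Q$ containing $A'$.*
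2. *$d(g,g')\le|\mathcal Q|$.*
3. *$F$ differs by measure at most $\eta$ from a set determined by the pair $(a',a\circ T)$.*
4. *$A'\to B'$ if and only if $\mu(A'\cap g^{-1}(\pi B'))>0$.*

*Proof.* **Step 1: a space of codings.** Choose a refinement $\mathcal Q'$ of mesh at most $\eta$ whose cells have measure at most $\eta/(2(\#\mathcal Q)^2)$. For $A'\in\mathcal Q'$ and $B\in\mathcal Q$, put
$$c(A',B)=\mu(A'\cap g^{-1}B).$$
Let $\mathcal S$ be the set of measurable maps $b:\Omega\to\mathcal Q'$, modulo null sets, such that
$$\pi\circ b=a,\qquad m\{b=A',\ a\circ T=B\}=c(A',B)\quad\text{for all }A',B .$$
This set is complete for the metric $m\{b\ne\tilde b\}$.

By (S1), $\sum_{A'\subset A}c(A',B)=m([AB]_a)$. We can therefore cut each $[AB]_a$ into pieces of measures $c(A',B)$, for $A'\subset A$. We use up $F\cap[AB]_a$ first, so that at most one piece meets both $F$ and its complement. This gives $b_0\in\mathcal S$ such that $F$ is within $\eta/2$ of a set determined by $(b_0,a\circ T)$. Every $a'\in\mathcal S$ within $\eta/2$ of $b_0$ then satisfies property 3.

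**Step 2: a typical coding displays every allowed word.** Write $A'\leadsto B'$ if $c(A',\pi B')>0$. Every $b\in\mathcal S$ satisfies $b(\omega)\leadsto b(T\omega)$ a.e.

Fix a word $A_0'\leadsto\dots\leadsto A_k'$ and an integer $N\ge k$. The set
$$\{b\in\mathcal S:\ m([A_0'\dots A_k']_b\cap\Omega_N)>0\}\tag{1}$$
is open, because $T$ preserves $m$. We show that it is dense.

Put $A_j=\pi A_j'$ for $j\le k$, and choose $A_{k+1}\in\mathcal Q$ with $c(A_k',A_{k+1})>0$. Then $A_0\to\dots\to A_{k+1}$. By (S2), the set $E=[A_0\dots A_{k+1}]_a\cap\Omega_N$ has positive measure.

Let $b\in\mathcal S$, and let $0<2\delta<\min_{j\le k}c(A_j',A_{j+1})$. For $\omega\in E$, the points $\omega,\dots,T^k\omega$ are distinct. Since there are only countably many rational intervals, there are disjoint rational intervals $J_0,\dots,J_k$, of total length less than $\delta$, such that
$$E'=E\cap\bigcap_{j=0}^kT^{-j}J_j$$
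has positive measure.

Put $F_j=J_j\cap[A_jA_{j+1}]_a$. By the choice of $\delta$, we can successively choose sets
$$F_j'\subset\{b=A_j',\ a\circ T=A_{j+1}\},\qquad m(F_j')=m(F_j),$$
so that all $2k+2$ sets $F_j,F_j'$ are disjoint. Let $\sigma$ be a measure-preserving involution that exchanges each $F_j$ with $F_j'$ and is the identity elsewhere.

The map $\sigma$ preserves each set $[AB]_a$, so $b\circ\sigma\in\mathcal S$. This coding is within $2\delta$ of $b$, and it equals $A_j'$ on $F_j$. Since $T^jE'\subset F_j$, it belongs to the set (1). This proves density.

By Baire's theorem, we can choose $a'$ within $\eta/2$ of $b_0$ and in all of the countably many sets (1). Its graph is exactly $\leadsto$, and it satisfies (S2). Thus properties 1, 3 and 4 hold.

**Step 3: the new staircase.** The open sets $A'\cap g^{-1}B$, for $A'\in\mathcal Q'$ and $B\in\mathcal Q$, are disjoint and cover almost all of $X$. Apply Lemma 2 successively to each nonempty one, with $U=A'\cap g^{-1}B$ and $W=B$. As subsets of $W$ use the cells $B'\subset B$ of $\mathcal Q'$, with the masses $m([A'B']_{a'})$. These masses are positive by Step 2, and their sum is $c(A',B)=\mu(U)$.

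The resulting staircase $g'$ satisfies (S1) for $(\mathcal Q',a')$. At each point $x$, the values $g(x)$ and $g'(x)$ are equal or lie in the same cell of $\mathcal Q$. This gives property 2. ∎

A finite directed graph is *primitive* if, for all sufficiently large $L$, every vertex is joined to every vertex by a path of length $L$.

**Proposition 5.** *Let $(\mathcal Q_0,a_0,g_0)$ be a stage whose graph is primitive. Then $T$ is isomorphic to a leo map $g\in C_\mu(X)$ with $d(g,g_0)\le2|\mathcal Q_0|$.*

*Proof.* Let $F_1,F_2,\dots$ list the rational intervals of $\Omega$, each infinitely often. Apply Lemma 4 repeatedly, with $F=F_n$ and $\eta=2^{-n}|\mathcal Q_0|$ at step $n$, to obtain stages $(\mathcal Q_n,a_n,g_n)$. The maps $g_n$ converge uniformly to a continuous map $g$ with $d(g,g_0)\le2|\mathcal Q_0|$.

For a.e. $\omega$ the cells $a_n(\omega)$ are nested. Define $\phi(\omega)$ by
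$$\{\phi(\omega)\}=\bigcap_n\overline{a_n(\omega)} .$$

*The map $\phi$ sends $m$ to $\mu$.* Choose a point $x_A$ in each cell $A$. Then $\phi$ is the a.e. limit of the maps $\omega\mapsto x_{a_n(\omega)}$. Their distributions are $\sum_{A\in\mathcal Q_n}\mu(A)\delta_{x_A}$, and these converge weakly to $\mu$.

*We have $g\phi=\phi T$ a.e.* For a.e. $\omega$ and every $n$, we have $a_n(\omega)\to a_n(T\omega)$. By (S1) there is $x_n\in a_n(\omega)$ with $g_n(x_n)\in a_n(T\omega)$. Letting $n\to\infty$ gives $g(\phi\omega)=\phi(T\omega)$. In particular, $g$ preserves $\mu$.

*The map $\phi$ is an isomorphism.* Almost surely, $\phi(\omega)$ lies in some cell of $\mathcal Q_n$. That cell is $a_n(\omega)$, since a cell is disjoint from the closures of the other cells. So $a_n$ is measurable with respect to the completed $\sigma$-algebra generated by $\phi$. The same holds for $a_n\circ T$, because $\phi T=g\phi$.

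By Lemma 4(3), this $\sigma$-algebra contains every rational interval. Hence $\phi$ is injective on a Borel set of full measure. By the Lusin–Souslin theorem [K, 15.1], it is an isomorphism.

*The map $g$ is leo.* We first show that
$$A\to B\text{ in }\mathcal Q_n\quad\Longrightarrow\quad g(\overline A)\supset\overline B .\tag{2}$$
Some cell $A'\subset A$ of $\mathcal Q_{n+1}$ has $\mu(A'\cap g_n^{-1}B)>0$. By Lemma 4(4), $A'\to B'$ for every cell $B'\subset B$ of $\mathcal Q_{n+1}$. By induction, every cell $B''\subset B$ of every later grid receives an arrow from a cell contained in $A$. The identity $g\phi=\phi T$ then shows that $g(\overline A)$ meets $\overline{B''}$. The cells $B''$ have dense union in $B$ at every level, their diameters tend to zero, and $g(\overline A)$ is compact. This proves (2).

Now let $A'\in\mathcal Q_{n+1}$ be arbitrary, and choose $B\in\mathcal Q_n$ with $\mu(A'\cap g_n^{-1}B)>0$. Then $A'$ has an arrow to every cell of $\mathcal Q_{n+1}$ inside $B$, so (2) gives $g(\overline{A'})\supset\overline B$. Hence the closure of any cell has an iterate containing the closure of a cell of $\mathcal Q_0$. By primitivity and (2), a further iterate equals $X$. Finally, every nonempty open set contains the closure of a cell of some $\mathcal Q_n$. ∎

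**Proof of Theorem C.** Let $T$ have infinite order. Take $\mathcal Q_0=\{X\}$, the constant coding $a_0$, and a constant map $g_0$ with value in $D$. This is a stage because $\Omega$ is large. Proposition 5 gives a leo model of $T$.

Conversely, suppose that $f\in C_\mu(X)$ and $f^n=\mathrm{id}$ a.e. Then $f^n=\mathrm{id}$ everywhere, so $f$ is a homeomorphism and is not leo. The only homeomorphisms in $C(\lambda)$ are $x\mapsto x$ and $x\mapsto1-x$. Both assertions follow. ∎

## 5. A one-sided coding lemma

To prove density, we need a first stage close to a given map. In this section $T$ is aperiodic.

Call $C\subset\Omega$ *$N$-separated* if $C\cap T^{-j}C=\emptyset$ for $0<j<N$. The sets $T^{-j}C$, $0\le j<N$, are then disjoint. So $m(C\cap Y)\le m(Y)/N$ for every set $Y$ that is invariant modulo null sets.

**Lemma 6.** *For every $N$ there is an $N$-separated set $C$ whose hitting time*
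$$r(\omega)=\min\{j\ge0:T^j\omega\in C\}$$
*is finite a.e. and is not essentially bounded.*

*Proof.* For any $n$, the sets $J\setminus\bigcup_{0<j<n}T^{-j}J$, with $J$ a rational interval, are $n$-separated and cover almost all of $\Omega$. So every set of positive measure has an $n$-separated subset of positive measure.

For $k\ge1$, choose a $k2^{k+1}$-separated set $C_k$ of positive measure, and put
$$Z=\bigcup_{k\ge1}\ \bigcup_{0\le j<k}T^{-j}C_k .$$
Then $m(Z\cap Y)\le m(Y)/2$ for every invariant set $Y$.

For any measurable $E$, the set $\widehat E=\bigcup_{j\ge0}T^{-j}E$ contains its own preimage, so it is invariant modulo null sets. Take a maximal family of $N$-separated sets $E_i\subset\Omega\setminus Z$ of positive measure such that the sets $\widehat E_i$ are disjoint modulo null sets. This family is countable.

The invariant set $Y=\Omega\setminus\bigcup_i\widehat E_i$ is null. Otherwise $Y\setminus Z$ would have positive measure and would supply another member of the family.

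After removing a null set, $C=\bigcup_iE_i$ is $N$-separated, and almost every orbit hits it. Since $C\cap Z=\emptyset$, we have $r\ge k$ on $T^{-(k-1)}C_k$. ∎

**Lemma 7.** *Consider a directed graph on a finite set $V$, and let $\Gamma(S)$ be the set of successors of vertices in $S$. Let $p$ be a strictly positive probability vector on $V$. Suppose that*
$$\Gamma(V)=V,\qquad p(\Gamma(S))>p(S)\quad\text{whenever }\emptyset\ne S\subsetneq V .\tag{3}$$
*Then the graph is primitive. Moreover, there is a measurable $a:\Omega\to V$ with distribution $p$ such that $a(\omega)\to a(T\omega)$ is an edge for a.e. $\omega$, and $m([u_0\dots u_k]_a)>0$ for every path $u_0\to\dots\to u_k$.*

*Proof.* For each vertex $v$, the numbers $p(\Gamma^n\{v\})$ increase strictly until $\Gamma^n\{v\}=V$. As $V$ has finitely many subsets, the graph is primitive. Fix $L\ge1$ and, for each pair $u,u'\in V$, a path
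$$u=z_L(u,u')\to z_{L-1}(u,u')\to\dots\to z_0(u,u')\to u' .$$

**Step 1: paths with prescribed frequencies.** Choose $\kappa\in(0,1)$ so small that (3) also holds for each vector
$$q^v=(1-\kappa)p+\kappa\delta_v,\qquad v\in V .$$
Put $\eta=\frac13\kappa\min_up_u$.

By the weighted form of Hall's marriage theorem, there is a probability measure on the edges whose two marginals both equal $q^v$. Such a circulation is a convex combination of uniform measures on directed cycles. Traverse these cycles many times, in suitable proportions, and join them by connecting paths. This gives a closed path whose vertex frequencies are within $\eta$ of $q^v$ in each coordinate.

We thus obtain periodic left-infinite paths
$$\dots\to w_2^v\to w_1^v\to w_0^v\qquad(v\in V)$$
with these frequencies and with a common period $\ell$.

Choose $N>L$ with $(\ell+L)/N<\eta$, and take $C$ and $r$ from Lemma 6. Choose $M>L$ with $m\{r\ge M\}<\eta$. By primitivity, there is a left-infinite path $\tilde w^v$ that agrees with $w^v$ at all indices $j\le M$ and contains every finite path at indices greater than $M$.

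**Step 2: a continuous family of codings.** Put $e(\omega)=T^{r(\omega)}\omega\in C$. Preimages of null sets under $e$ are null, so $e_*m$ is nonatomic. Let $\xi$ be its distribution function. Then $\xi\circ e$ is uniformly distributed on $[0,1]$.

Fix an order on $V$, and let $\Sigma$ be the simplex of probability vectors on $V$. For $t\in\Sigma$, divide $[0,1]$ into consecutive intervals of lengths $t_v$. Let $v_t(\omega)$ be the index of the interval containing $\xi(e(\omega))$. Define
$$b_t(\omega)=\tilde w^{\,v_t(\omega)}_{r(\omega)},\qquad
a_t(\omega)=\begin{cases}b_t(\omega),&r(\omega)\ge L,\\[2pt] z_{r(\omega)}\bigl(w_L^{v_t(\omega)},\,b_t(Te(\omega))\bigr),&r(\omega)<L.\end{cases}$$

We check that $a_t(\omega)\to a_t(T\omega)$ a.e. If $r(\omega)\ge1$, then $r(T\omega)=r(\omega)-1$ and $e(T\omega)=e(\omega)$, and the claim follows from the definition. If $r(\omega)=0$, then $r(T\omega)\ge N-1\ge L$, so $a_t(\omega)\to b_t(T\omega)=a_t(T\omega)$.

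Put $\alpha_j^v=m\{r=j,\ v_t=v\}$. We have
$$\{r=j+1,\ v_t=v\}\subset T^{-1}\{r=j,\ v_t=v\},$$
so $\alpha_j^v$ is nonincreasing in $j$. Since $r$ is not essentially bounded, some $v$ has $\alpha_j^v>0$ for all $j$. By the choice of $\tilde w^v$, every finite path therefore has an $a_t$-cylinder of positive measure. This holds for every $t$.

Let $\Psi(t)$ be the distribution of $a_t$. The value $a_t(\omega)$ depends on $t$ only through the indices of the intervals containing $\xi(e(\omega))$ and $\xi(e(Te(\omega)))$. Both of these random variables have nonatomic distributions. So $\Psi$ is continuous, by dominated convergence.

**Step 3: obtaining exactly $p$.** We have $\sum_j\alpha_j^v=t_v$. By monotonicity, the sum of $\alpha_j^v$ over any residue class of $j$ modulo $\ell$ differs from $t_v/\ell$ by at most $\alpha_0^v$. Also $\sum_v\alpha_0^v=m(C)\le1/N$. Hence the distribution of $\omega\mapsto w^{v_t(\omega)}_{r(\omega)}$ is within $\eta+\ell/N$ of
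$$\sum_vt_vq^v=(1-\kappa)p+\kappa t$$
in each coordinate.

This map agrees with $a_t$ on $\{L\le r<M\}$, whose complement has measure at most $L/N+\eta$. Therefore
$$\|\Psi(t)-(1-\kappa)p-\kappa t\|_\infty\le3\eta=\kappa\min_up_u .$$
It follows that the continuous map
$$t\longmapsto t+\frac{p-\Psi(t)}\kappa=p+\frac{(1-\kappa)p+\kappa t-\Psi(t)}\kappa$$
sends $\Sigma$ into itself. By Brouwer's theorem it has a fixed point $t$, and then $\Psi(t)=p$. Take $a=a_t$. ∎

## 6. Proof of Theorem B

Let $T$ be aperiodic, let $f\in C_\mu(X)$, and let $\varepsilon>0$. Take $D$ and $h$ from Lemma 3. Choose a grid $\mathcal Q$ with $|\mathcal Q|<\varepsilon$ and $\operatorname{diam}f(A)<\varepsilon$ for all $A\in\mathcal Q$.

Let $W_A$ be the open $\varepsilon$-neighbourhood of $f(A)$. It contains $h(A)$. It is connected, because $f(A)$ and all metric balls are connected. Define a graph on $\mathcal Q$ by
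$$A\to B\iff B\cap W_A\ne\emptyset,$$
and put $p_A=\mu(A)$.

We verify (3). For a nonempty set $S\subset\mathcal Q$, consider the compact set $K=\bigcup_{A\in S}f(\overline A)$ and its open neighbourhood $O=\bigcup_{A\in S}W_A$. Then
$$p(\Gamma(S))\ge\mu(O)\ge\mu(K)=\mu(f^{-1}K)\ge p(S).$$
In particular, $\Gamma(\mathcal Q)=\mathcal Q$. Now let $S$ be proper. If $K=X$, then $p(\Gamma(S))=1>p(S)$. Otherwise the open set $O\setminus K$ is nonempty, since $X$ is connected, and so $\mu(O)>\mu(K)$. This proves (3).

Let $a:\Omega\to\mathcal Q$ be given by Lemma 7. Its graph is the primitive graph just defined. Since $T$ is aperiodic, $a$ satisfies (S2).

Starting from $h$, apply Lemma 2 successively for each $A\in\mathcal Q$, with $U=A$ and $W=W_A$. Use the nonempty sets $B\cap W_A$, for $B\in\mathcal Q$, and the positive masses $m([AB]_a)$. We obtain a staircase $g_0$ that satisfies (S1). It maps each $A$ into $W_A$ and equals $h$ outside the cells, so $d(g_0,f)\le2\varepsilon$.

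Proposition 5 now gives a leo map $g\in C_\mu(X)$, isomorphic to $T$, with $d(g,f)\le4\varepsilon$.

Conversely, suppose that $m(\operatorname{Fix}T^n)=c>0$ for some $n$. Every model of $T$ then lies in
$$\{f\in C_\mu(X):\ \mu(\operatorname{Fix}f^n)\ge c\}.$$
This set is closed, because $f_i\to f$ implies $\limsup_i\operatorname{Fix}f_i^n\subset\operatorname{Fix}f^n$. It is a proper subset, because $C_\mu(X)$ contains aperiodic maps by Theorem C. So the models of $T$ are not dense. ∎

## 7. Proofs of Theorem A and Corollary D

Let $\mathrm{End}$ be the space of endomorphisms of $(X,\mu)$ with the weak topology, which is the topology of convergence in measure. Composition is continuous on $\mathrm{End}$, and so is the inclusion $C_\mu(X)\to\mathrm{End}$. The subspace $\mathrm{Aut}$ is completely metrizable, hence $G_\delta$ in $\mathrm{End}$ (see also [E]). Therefore:

$$\text{if }H\subset\mathrm{Aut}\text{ is }G_\delta,\text{ then }H\cap C_\mu(X)\text{ is }G_\delta\text{ in }C_\mu(X).\tag{4}$$

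We use two classical facts [Ha]: the aperiodic automorphisms are comeager in $\mathrm{Aut}$, and $\mathrm{Aut}$ has a dense conjugacy class. The second implies the zero–one law: a conjugation-invariant subset of $\mathrm{Aut}$ with the Baire property is meager or comeager ([GK]; [K, 8.46]).

**Proof of Theorem A.** Suppose that $\mathcal P\supset\bigcap_nH_n$, where each $H_n$ is open and dense in $\mathrm{Aut}$. Let $(V_i)$ be a countable base of nonempty open sets of $\mathrm{Aut}$. Form the Vaught transform
$$H^*=\bigcap_{n,i}\ \bigcup_{R\in V_i}R^{-1}H_nR .$$
This is a dense $G_\delta$ set. An automorphism $S$ belongs to it exactly when each open set $\{R:RSR^{-1}\in H_n\}$ is dense. So $H^*$ is invariant under conjugation. By Baire's theorem, each of its elements has a conjugate in $\bigcap_nH_n$, and hence $H^*\subset\mathcal P$.

Choose an aperiodic $T\in H^*$. The set $H^*\cap C_\mu(X)$ contains every model of $T$, so it is dense by Theorem B. It is $G_\delta$ by (4). Thus $\mathcal P$ is typical in $C_\mu(X)$.

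Conversely, suppose that $\mathcal P$ contains a dense $G_\delta$ subset $Z$ of $C_\mu(X)$. The set
$$Y=\{S\in\mathrm{Aut}:\ RS=fR\text{ for some }R\in\mathrm{Aut},\ f\in Z\}$$
is conjugation-invariant and contained in $\mathcal P$. It is analytic, so it has the Baire property. It is therefore meager or comeager.

If $Y$ were meager, the first half of the proof would show that the typical map in $C_\mu(X)$ lies in $\mathrm{Aut}\setminus Y$. This is impossible, since $Z\cap\mathrm{Aut}\subset Y$. Hence $Y$ is comeager. ∎

**Proof of Corollary D.**

(1) The typical automorphism is weakly mixing and rigid, and has simple singular spectrum [Ha, KS, N]. It is not isomorphic to its inverse [dJ], has roots of all orders [Ki], and embeds in a flow [RS]. Apply Theorem A.

(2) Every conjugacy class in $\mathrm{Aut}$ is meager [dJ]. Apply Theorem A to the complement of the given isomorphism class.

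(3) Apply Theorem B to the two-sided Bernoulli shift of entropy $c$.

(4) The ergodic automorphisms form a $G_\delta$ subset of $\mathrm{Aut}$. By (4), the set $\mathcal E$ of ergodic, a.e. invertible maps in $C_\mu(X)$ is Polish. Suppose that isomorphism were a Borel relation on $\mathcal E$.

By Theorem C, two ergodic automorphisms $S,S'$ are non-isomorphic exactly when there are non-isomorphic $f,f'\in\mathcal E$ and $R,R'\in\mathrm{Aut}$ with $RS=fR$ and $R'S'=f'R'$. Non-isomorphism of ergodic automorphisms would thus be analytic. Isomorphism is analytic too, so it would be Borel by Souslin's theorem. This contradicts the theorem of Foreman, Rudolph and Weiss [FRW] that isomorphism of ergodic automorphisms is not Borel. ∎
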